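\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{redrule}{Reduction Rule}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bbT}{\mathbb{T}_\ell}
\newcommand{\eps}{\varepsilon}
\newcommand{\TC}{$\mathbb{T}_\ell$-\textsc{Contraction}}

\title{Contraction to Generalization of Trees in Time $(2+\eps)^k n^{\OO(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TC\ problem asks whether at most $k$ edge contractions turn a given $n$-vertex graph into a tree with at most $\ell$ additional edges. Agrawal, Saurabh and Tale [\emph{IPEC 2017}] solved it in time $(2\sqrt{\ell}+2)^{\OO(k+\ell)}n^{\OO(1)}$. We first remove $\ell$ from the exponent, with a deterministic algorithm running in time $(\ell+2)^{\OO(k)}n^{\OO(1)}$. We then remove it from the base: for every fixed $\ell$ and $\eps>0$ we give a randomized algorithm running in time $(2+\eps)^kn^{\OO(1)}$. Even for trees, the best previous base was $4$. The second algorithm calls the recently announced subexponential algorithm for counting the satisfying assignments of a $d$-CNF formula. We show that a result of this kind is needed, since any base independent of $\ell$ refutes the (randomized) Exponential Time Hypothesis. We also show that a base below $2$, for even one value of $\ell$, would give a base below $2$ for unrestricted \textsc{Set Cover}, and that the problem is \textsf{W[1]}-hard parameterized by $k$ when $\ell$ is part of the input.
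\end{abstract}

\section{Introduction}

A graph modification problem asks whether a few local operations can bring a graph into a prescribed family $\calF$. When the operation is edge contraction and at most $k$ operations are allowed, the problem is called $\calF$-\textsc{Contraction}. It is \textsf{NP}-hard already when $\calF$ is the family of trees~\cite{AH83}. Heggernes et al.~\cite{HHLLP14} showed that \textsc{Tree Contraction} is fixed parameter tractable (\textsf{FPT}). They gave a randomized algorithm with running time $4^kn^{\OO(1)}$, and we know of no later algorithm with a smaller base.

Agrawal, Saurabh and Tale~\cite{AST17} extended this result to the family $\bbT$ of graphs that consist of a spanning tree and at most $\ell$ further edges. Their algorithm runs in time $(2\sqrt{\ell}+2)^{\OO(k+\ell)}n^{\OO(1)}$, which to our knowledge is still the best bound. Here $\ell$ occurs in two places, and each raises a question.
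\begin{enumerate}
\item Does the exponent have to depend on $\ell$?
\item For fixed $\ell$, how small can $c$ be in a running time $c^kn^{\OO(1)}$? Does it have to grow with $\ell$?
\end{enumerate}

\paragraph{Our Problem and Results.} We study the following problem.

\medskip\noindent
\fbox{\begin{minipage}{.96\textwidth}
\TC \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ on $n$ vertices and an integer $k$.\\
\textbf{Question:} Can a graph in $\bbT$ be obtained from $G$ by contracting at most $k$ edges?
\end{minipage}}
\medskip

We answer the first question with a deterministic algorithm running in time $(\ell+2)^{\OO(k)}n^{\OO(1)}$, where $\ell$ may be part of the input (Theorem~\ref{thm:det}). Our main result concerns the second question. For every fixed $\ell$ and $\eps>0$ we give a Monte Carlo algorithm with running time
\[
(2+\eps)^k\, n^{\OO(1)},
\]
where the degree of the polynomial depends on neither $\ell$ nor $\eps$ (Theorem~\ref{thm:main}). The case $\ell=0$ improves the bound for \textsc{Tree Contraction}.

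Theorem~\ref{thm:main} uses, as a black box, the subexponential algorithm for \#$d$-SAT from the recent manuscripts of OpenAI~\cite{OpenAI26} and Anthropic~\cite{Claude26} that refute the Exponential Time Hypothesis (ETH). We state it as Proposition~\ref{prop:count} and do not reprove it. None of our other theorems depends on it.

We complement the algorithms with three lower bounds, all in the form of reductions.
\begin{itemize}
\item A running time $(2-\eps)^kn^{\OO(1)}$, for any one $\ell$, would solve \textsc{Set Cover} on $u$ elements, with sets of arbitrary size, in time $(2-\eps')^u$ times a polynomial (Theorem~\ref{thm:sc}).
\item If $\ell$ is part of the input, the problem is \textsf{W[1]}-hard parameterized by $k$. A running time $f(k)(\ell+2)^{o(k)}n^{\OO(1)}$ would find cliques of size $\kappa$ in time $g(\kappa)n^{o(\kappa)}$ (Theorem~\ref{thm:clique}).
\item Any base independent of $\ell$ yields $2^{\eps\nu}$-time algorithms for $3$-SAT on $\nu$ variables, for all $\eps>0$ (Theorem~\ref{thm:eth}). So Theorem~\ref{thm:main} cannot be proved without refuting randomized ETH.
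\end{itemize}
As far as we know, the algorithms for \textsc{Set Cover} and \textsc{Clique} in the first two items remain out of reach after the refutation of ETH. Relative to these two barriers, the base $2$ and the exponent $\OO(k)$ are optimal. We leave open whether Theorem~\ref{thm:main} can be derandomized, and whether time $2^{\OO(k+\ell)}n^{\OO(1)}$ is possible when $\ell$ is part of the input.

Both algorithms first reduce the graph to few vertices, grouped into clusters that must each end up in one vertex of the contracted graph. All other vertices serve only to connect clusters internally. In the faster algorithm, two tasks take exponential time. One is to connect the clusters, and the other is to locate the large tree-like parts of the solution. The first costs a factor $2$ for each contraction that the clusters account for, and the second a factor $2$ for each remaining contraction. Everything else is expressed by a formula with $\OO(k)$ variables.

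\paragraph{Related Works.} \textsc{Path Contraction} can be solved in time $2^kn^{\OO(1)}$~\cite{KKT24}, and \textsc{Cactus Contraction} in time $2^{\OO(k)}n^{\OO(1)}$~\cite{KMT25}. Exposing a solution by a random coloring goes back, for these problems, to Heggernes et al.~\cite{HHLLP14}. Our reduction rule extends the rules of~\cite{AST17} for leaves and long paths. Kundu et al.~\cite{KPSXZ26} derive many parameterized algorithms from subexponential satisfiability. From them we take the idea of evaluating a Cut\&Count sum~\cite{CNPPRW11} with a \#$d$-SAT algorithm. Our random clustering is a variant of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}; Hajiaghayi and Mittal~\cite{HM26} use another variant for \textsc{Steiner Tree}. Finally, the Set Cover Conjecture of~\cite{CDL16} has recently been refuted~\cite{CMZ26,KKN26}. That conjecture concerns sets of bounded size, whereas Theorem~\ref{thm:sc} concerns sets of arbitrary size.

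\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$, and use the bound $\sum_{j\le t}\binom{s}{j}\le(es/t)^t$ for $0<t\le s$. A \emph{Monte Carlo algorithm} rejects every no instance and accepts every yes instance with probability at least $1/2$.

\paragraph{Graphs.} Graphs are simple unless we call them multigraphs. Let $\mu(G)$ be the dimension of the cycle space of $G$, that is, $|E(G)|-|V(G)|$ plus the number of components. Thus $\bbT$ consists of the connected graphs with $\mu\le\ell$. Taking a subgraph or contracting an edge does not increase $\mu$. Subdividing an edge, or attaching a tree by a single edge, does not change it.

For a partition $\calP$ of $V(G)$, the graph $G/\calP$ has the parts as its vertices, and two parts are adjacent if an edge of $G$ joins them. We call the vertices of $G/\calP$ \emph{nodes}. A \emph{witness structure} is a partition $\calW$ of $V(G)$ into connected sets, called \emph{witness sets}. A witness set is \emph{big} if it has at least two vertices. The \emph{cost} of $\calW$ is $\sum_{W\in\calW}(|W|-1)$, which is the number of contractions needed to obtain $G/\calW$. A \emph{solution} is a witness structure of cost at most $k$ with $\mu(G/\calW)\le\ell$. It has at most $k$ big witness sets, and they contain at most $2k$ vertices. In the algorithms we assume that $G$ is connected and $1\le k<n$, as the other cases are trivial. Then $(G,k)$ is a yes instance if and only if it has a solution.

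\paragraph{Algorithmic Tools.} We use three known results.

\begin{proposition}[\cite{DW71}]\label{prop:steiner}
Given an $n$-vertex graph and $t$ terminals, one can find a smallest connected vertex set containing the terminals, or decide that there is none, in time $3^tn^{\OO(1)}$.
\end{proposition}

\begin{proposition}[Isolation Lemma~\cite{MVV87}]\label{prop:iso}
Let $\calF$ be a nonempty family of subsets of a set with at most $M$ elements. If the elements get independent uniform weights from $[4M]$, then with probability at least $3/4$ exactly one member of $\calF$ has minimum total weight.
\end{proposition}

\begin{proposition}[\cite{OpenAI26,Claude26}]\label{prop:count}
For every fixed $d$ and $\delta>0$, the satisfying assignments of a $d$-CNF formula with $\nu$ variables can be counted in time $2^{\delta\nu}$ times a polynomial in the length of the formula.
\end{proposition}

Proposition~\ref{prop:count} is a qualitative form of the bound that appears in~\cite{KPSXZ26} as the Counting $d$-SAT Assumption. To combine it with Proposition~\ref{prop:iso}, we need to express a weight constraint with few variables.

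\begin{observation}\label{obs:sum}
Let $x_1,\dots,x_M$ be Boolean variables, let $w_1,\dots,w_M\in\{0,\dots,4M\}$, and let $a$ be an integer. In polynomial time one can construct a $3$-CNF formula with $\OO(M)$ additional variables such that an assignment to $x_1,\dots,x_M$ has exactly one satisfying extension if $\sum_i w_ix_i=a$, and none otherwise.
\end{observation}
\begin{proof}
Write each weight with two digits in a base $b=\OO(\sqrt M)$. For each of the two positions and each digit, count the true variables whose weight has this digit in this position. A balanced tree of adders counts $t$ bits with $\OO(t)$ binary gates, so all these counts take $\OO(M)$ gates. The weighted sum is a fixed linear combination of the $2b$ counts. It can be computed and compared with $a$ by $\OO(b\log^2(2M))=\OO(M)$ further gates. Introduce a variable for each gate, with clauses forcing it to equal the value of the gate, and require the output to be true.
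\end{proof}

\section{\textsf{FPT} Algorithm for \TC}\label{sec:det}

This section gives the deterministic algorithm. We first show that, after one reduction rule, a solution turns all but $\OO(k(\ell+1))$ vertices into leaves. We then reformulate the problem on a small set of vertices. Both steps are used again in Section~\ref{sec:main}.

\begin{redrule}\label{rr}
If an edge $e$ lies on no cycle of length at most $k+3$, then replace $(G,k)$ by $(G/e,k)$.
\end{redrule}

\begin{lemma}
Reduction Rule~\ref{rr} is safe.
\end{lemma}
\begin{proof}
Since $\bbT$ is closed under contraction, $(G/e,k)$ is a yes instance whenever $(G,k)$ is one. Conversely, suppose that $G/(F\cup\{e\})\in\bbT$, where $F\subseteq E(G)\setminus\{e\}$ and $|F|\le k$. Let $\calW$ be the partition into the components of $(V(G),F)$. The ends of $e$ lie in different witness sets, as otherwise $e$ is on a cycle of length at most $k+1$. These two sets have no common neighbor in $G/\calW$, as otherwise $e$ is on a cycle with only three edges outside $F$. Hence contracting the edge between them removes exactly one node and one edge. So $\mu(G/\calW)=\mu(G/(F\cup\{e\}))\le\ell$.
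\end{proof}

We apply the rule exhaustively, in polynomial time, and accept if a single vertex remains. From now on $G$ has an edge, and every edge lies on a cycle of length at most $k+3$. A vertex $v$ is \emph{pendant} in a solution $\calW$ if $\{v\}$ is a witness set of degree one in $G/\calW$. All neighbors of a pendant vertex lie in one witness set. Put
\[
p=5k(\ell+1).
\]

\begin{lemma}\label{lem:pendant}
In every solution, the non-pendant vertices form a vertex cover of $G$ of size at most $p$.
\end{lemma}
\begin{proof}
Let $\calW$ be a solution, $T=G/\calW$, and $U$ the union of the big witness sets. Consider an edge $uv$ of $G-U$. It is the only edge of $G$ between the nodes $\{u\}$ and $\{v\}$. So the rest of a short cycle through $uv$ gives a walk in $T$ between these nodes that avoids the edge joining them. Hence this edge lies on a cycle of $T$ of length at most $k+3$. In particular $u$ and $v$ are not pendant. As no vertex of $U$ is pendant, the non-pendant vertices form a vertex cover.

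Choose such cycles of $T$ one at a time, each through an edge of $G-U$ that is not yet covered, until all edges of $G-U$ are covered. The chosen cycles are linearly independent, so there are at most $\ell$ of them. Thus $G-U$ has at most $\ell(k+3)$ non-isolated vertices.

Suppose that $t$ isolated vertices of $G-U$ are not pendant. Each has at least two big neighbors in $T$. Together with the big nodes they span a subgraph with at most $t+k$ nodes and at least $2t$ edges, so $t\le k+\ell$. In total there are at most $2k+\ell(k+3)+k+\ell\le p$ non-pendant vertices.
\end{proof}

We compute a maximal matching and let $S$ be the set of its endpoints. This is a vertex cover. By Lemma~\ref{lem:pendant} we may reject if $|S|>2p$.

\begin{definition}
A \emph{clustering} $(K,\calQ)$ consists of a set $K\subseteq V(G)$ and a partition $\calQ$ of $K$ into \emph{clusters}, such that each vertex outside $K$ has all its neighbors in one cluster. The vertices outside $K$ are called \emph{outer}. The \emph{rank} of the clustering is $\rho=|K|-|\calQ|$. A solution \emph{respects} the clustering if every cluster lies in one witness set.
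\end{definition}

Clusters need not be connected in $G$. If some solution respects the clustering, then $\rho\le k$.

We construct clusterings by the following \emph{scan}. Start with $K=S$ and singleton clusters, and visit the vertices $x\in V(G)\setminus S$ in a fixed order. If $N(x)$ lies in one of the current clusters, do nothing. Otherwise call $x$ \emph{split}, and choose one of two actions:
\begin{itemize}
\item \emph{keep} $x$, that is, add it to $K$ as a singleton cluster; or
\item \emph{glue} at $x$, that is, unite all clusters that meet $N(x)$.
\end{itemize}

\begin{observation}\label{obs:scan}
Every run of the scan produces a clustering. If the run glues only at vertices that are pendant in a solution $\calW$, then $\calW$ respects the clustering and the run glues at most $k$ times.
\end{observation}
\begin{proof}
After its visit, a vertex that is not kept has its neighbors in one cluster, and clusters only grow. Gluing at a pendant vertex unites clusters that lie in the same witness set. Each gluing increases the rank, and the final rank is at most $k$.
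\end{proof}

Given a clustering, let $H$ be the graph obtained from $G[K]$ by making each cluster a clique. It is connected because $G$ is. For a nonempty union of clusters $W$, define
\[
c(W)=|W|-1+\min\bigl\{|Y| : Y\subseteq V(G)\setminus K,\ N(Y)\subseteq W,\ G[W\cup Y]\text{ is connected}\bigr\},
\]
where $\min\emptyset=\infty$. By Proposition~\ref{prop:steiner}, we can compute $c(W)$ in time $3^{|W|}n^{\OO(1)}$. If $c(W)$ is finite, then $H[W]$ is connected. We call a partition $\calP$ of $K$ into unions of clusters \emph{good} if
\[
\sum_{W\in\calP}c(W)\le k\qquad\text{and}\qquad \mu(H/\calP)\le\ell .
\]

\begin{lemma}\label{lem:good}
A clustering is respected by some solution if and only if it has a good partition.
\end{lemma}
\begin{proof}
Let $\calW$ be a witness structure in which each cluster lies in one witness set, and let $\calP$ be its restriction to $K$. An outer vertex either belongs to the witness set that contains all its neighbors, or is a singleton of degree one in $G/\calW$. Hence $G/\calW$ is $H/\calP$ with some leaves attached. Moreover, the cost of $\calW$ is at least $\sum_{W\in\calP}c(W)$. So if $\calW$ is a solution, then $\calP$ is good.

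Conversely, let $\calP$ be good. Add to each part $W$ a set $Y$ attaining $c(W)$. These sets are disjoint, since each outer vertex has neighbors in exactly one cluster. Make the remaining outer vertices singletons. This witness structure has cost $\sum_W c(W)$, and by the previous paragraph it is a solution.
\end{proof}

\begin{theorem}\label{thm:det}
\TC\ can be solved deterministically in time $(\ell+2)^{\OO(k)}n^{\OO(1)}$, even when $\ell$ is part of the input.
\end{theorem}
\begin{proof}
For every $J\subseteq[p+k]$ with $|J|\le k$, run the scan that glues at the $j$-th split vertex exactly when $j\in J$. Discard the result if $|K|>3p$. Otherwise, try every set $U\subseteq K$ with $|U|\le2k$ and every coloring of $U$ with $\ell+2$ colors. Form the partition of $K$ into the monochromatic components of $H[U]$ and the singletons outside $U$, and accept if it is good. The running time is
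\[
\Bigl(\frac{e(p+k)}{k}\Bigr)^{k}\Bigl(\frac{3ep}{2k}\Bigr)^{2k}(\ell+2)^{2k}\,3^{2k}\,n^{\OO(1)}=(\ell+2)^{\OO(k)}n^{\OO(1)} .
\]

By Lemma~\ref{lem:good}, only yes instances are accepted. Now let $\calW$ be a solution, and consider the run that glues at a split vertex exactly when it is pendant. It keeps at most $p$ vertices and glues at most $k$ times. So it is one of our runs, and it is not discarded. By Observation~\ref{obs:scan} and Lemma~\ref{lem:good}, its clustering has a good partition $\calP$. The graph $H/\calP$ has a proper coloring with $\ell+2$ colors: color a spanning tree with two colors, and give a new color to one end of each remaining edge. The parts with at least two vertices cover a set $U$ of at most $2k$ vertices. They are connected in $H$, so under this coloring they are the monochromatic components of $H[U]$. Hence the algorithm finds $\calP$.
\end{proof}

\section{Faster Algorithm for Fixed $\ell$}\label{sec:main}

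We now prove the main result. The algorithm has three steps. It finds a clustering with $\OO(k)$ vertices, at a cost that is an arbitrarily small exponential in $k$. It then locates the large tree-like pieces of a good partition in about $2^{k-\rho}$ trials. Finally, it searches for the rest of the partition in time about $2^\rho$.

\subsection{Finding a Small Clustering}

\begin{lemma}\label{lem:sample}
Let $0<\eta\le1$ and let $\calW$ be a solution. Run the scan, gluing at each split vertex independently with probability $\gamma=\eta/(10(\ell+1))$. With probability at least $2^{-\eta k}/2$, the resulting clustering is respected by $\calW$ and has $|K|\le35(\ell+1)k/\eta$.
\end{lemma}
\begin{proof}
Toss a coin in advance for every vertex of $V(G)\setminus S$. With probability at least $(1-\gamma)^p\ge2^{-2\gamma p}=2^{-\eta k}$, the coins of all non-pendant vertices say ``keep''. Condition on this event. By Observation~\ref{obs:scan}, $\calW$ respects the clustering and we glue at most $k$ times.

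Whether a pendant vertex is split depends only on the coins of earlier vertices. So the expected number of gluings is $\gamma$ times the expected number of split pendant vertices, and the latter is at most $k/\gamma$. By Markov's inequality, with probability at least $1/2$ at most $2k/\gamma$ pendant vertices are split. In that case $|K|\le 2p+p+2k/\gamma\le35(\ell+1)k/\eta$.
\end{proof}

Until the proof of Theorem~\ref{thm:main}, fix a clustering $(K,\calQ)$ of rank $\rho\le k$, and let $m=|K|$. Adjacency and connectivity of subsets of $K$ refer to $H$ unless we say otherwise. Fix also an integer $L\ge\ell+2$, to be chosen later, and put $q=4L(L+2\ell)\le12L^2$.

A \emph{constant} may depend on $\ell$ and $L$, and we omit constant factors from running times. The implied constants in the exponents of $L^{\OO(m/L)}$ and $n^{\OO(1)}$ are absolute. Note that a polynomial in $m$ of constant degree is at most a constant times $2^{m/L}$.

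\subsection{Locating the Large Pieces}

Let $\calP$ be a good partition and $T=H/\calP$. The \emph{weight} of a set of nodes is the number of vertices of $K$ that they contain.

\begin{lemma}\label{lem:hubs}
There is a nonempty set of at most $q$ nodes of $T$, called \emph{hubs}, with the following properties.
\begin{enumerate}
\item Each component of $T$ minus the hubs is a tree of weight at most $m/L$.
\item Each such component is joined to the hubs either by exactly one edge, or by exactly two edges with no common end. We call it \emph{hanging} in the first case and \emph{linking} in the second.
\item There are at most $q$ linking components. Their nodes that are adjacent to hubs have total weight at most $m/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a rooted spanning tree $T_1$ of $T$. In a copy of $T_1$, repeatedly mark a deepest node whose subtree has weight more than $m/L$, and remove this subtree. This marks fewer than $L$ nodes, and every component of $T_1$ minus the marked nodes has weight at most $m/L$. Mark also the root and the ends of the at most $\ell$ edges outside $T_1$. Let $T_0$ be the smallest subtree of $T_1$ containing the marked nodes, and finally mark the nodes of degree at least three in $T_0$.

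At most $b=2(L+2\ell)$ nodes are marked. They divide $T_0$ into fewer than $b$ paths with marked ends and unmarked interiors. Each component of $T-V(T_0)$ is a tree joined to $T_0$ by one edge.

For $j\in[L]$, let $\Lambda_j$ be the set of nodes of $T_0$ whose distance in $T_0$ from the marked nodes is $j$. These sets are disjoint, so we can choose $j$ such that $\Lambda_j$ has weight at most $m/L$. Let the hubs be the marked nodes and the nodes in $\Lambda_1\cup\dots\cup\Lambda_{j-1}$. If this leaves exactly one non-hub on one of the paths, make that node a hub too. There are at most $b+b(2L-1)=q$ hubs.

On each path, the remaining nodes, if any, form a subpath with two distinct ends, both in $\Lambda_j$. The component containing such a subpath is linking, and these two ends are its only nodes adjacent to hubs. Every other component is hanging.
\end{proof}

Fix such hubs. A \emph{piece} of $\calP$ is the union of the parts in a component of $T$ minus the hubs. Its \emph{gates} are the one or two of these parts that are adjacent to hubs. A piece is \emph{small} if it is hanging and has at most $L$ vertices. All other pieces are \emph{large}. The next definition lists the information about $\calP$ that we shall guess.

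\begin{definition}\label{def:plan}
A \emph{plan} consists of the following data.
\begin{enumerate}
\item A connected loopless multigraph $\Sigma$ on a set $[h]$, with $1\le h\le q$ and $\mu(\Sigma)\le\ell$. At most $q$ of its edges are designated as \emph{links}.
\item A union of clusters $D$, and distinct vertices $r_1,\dots,r_h\in K\setminus D$. The vertex sets of the components of $H[D]$ are called \emph{regions}. Each must have at most $m/L$ vertices.
\item For each link $e$ with ends $i$ and $j$, a region $P_e$ and disjoint nonempty sets $A_{e,i},A_{e,j}\subseteq P_e$. These two sets must together contain all vertices of $P_e$ that have a neighbor outside $P_e$. Different links have different regions.
\end{enumerate}
\end{definition}

The \emph{plan of $\calP$} is defined as follows. Number the hubs $1,\dots,h$ and choose $r_i$ in hub $i$. The multigraph $\Sigma$ consists of the edges of $T$ between hubs, together with one link $e$ for each linking piece $P_e$, joining the two hubs adjacent to it. The set $A_{e,i}$ is the gate of $P_e$ adjacent to hub $i$. Finally, $D$ is the union of the large pieces. Then $\mu(\Sigma)=\mu(T)$, and the regions are exactly the large pieces.

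\begin{lemma}\label{lem:plan}
Given only the clustering, one can generate a random list of at most a constant times $2^{k-\rho}L^{\OO(m/L)}$ plans, in time $2^{k-\rho}L^{\OO(m/L)}n^{\OO(1)}$, that contains the plan of $\calP$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Color each cluster red or blue, uniformly and independently. Call the coloring \emph{successful} if all hubs are entirely red and all gates of large pieces are entirely blue. Let $t(W)$ be the number of clusters in a part $W$. Then
\[
\sum_{W\in\calP}\bigl(t(W)-1\bigr)=|\calQ|-|\calP|=(m-|\calP|)-\rho\le k-\rho .
\]
There are at most $q$ hubs, at most $2q$ gates of linking pieces, and at most $m/L$ large hanging pieces. So success depends on at most $k-\rho+m/L+3q$ clusters. Among $2^{\lceil k-\rho+m/L+3q\rceil}$ independent colorings, one is successful with probability at least $1-1/e$.

Suppose that we have a successful coloring. Suppose also that we know $\Sigma$ with its links, the vertices $r_i$, the sets $A_{e,i}$, and a set $Z$ consisting of one vertex from the gate of each large hanging piece. Let $B$ be the union of the blue components of $H$ that meet $Z$ or some $A_{e,i}$. The gates of the large pieces are connected and blue, so they are contained in $B$. The hubs are red and separate the pieces from each other, so $B\subseteq D$.

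We claim that $K\setminus D$ is the set of vertices reachable from $\{r_1,\dots,r_h\}$ in $H-B$. Indeed, every hub is connected and contains some $r_i$, every small piece is connected and adjacent to a hub, and none of them meets $B$. On the other hand, a path can enter a large piece only through a gate. Thus we can compute $D$. Each $P_e$ is then the region containing $A_{e,i}$.

It remains to try, for each coloring, all possibilities for the data that we assumed known. There is a constant number of choices for $\Sigma$ and its links, and there are at most $m^q$ choices for the $r_i$ and at most $(eL)^{m/L}$ for $Z$. The at most $2q$ sets $A_{e,i}$ are disjoint and, by Lemma~\ref{lem:hubs}, have at most $m/L$ vertices in total. This gives at most $(2qeL)^{m/L}$ choices for them. We output every outcome that satisfies Definition~\ref{def:plan}.
\end{proof}

\subsection{Completing a Plan}

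Consider now an arbitrary plan. Its regions are small enough to be solved separately by exhaustive search. The \emph{boundary sets} of a region $P_e$ are $A_{e,i}$ and $A_{e,j}$. Every other region $P$ has one boundary set, consisting of its vertices with a neighbor outside $P$.

For a region $P$, let $c^*(P)$ be the minimum of $\sum_W c(W)$ over the partitions of $P$ into unions of clusters such that each boundary set lies in one part and the quotient of $H[P]$ is a tree. A partition of this kind with finite cost consists of the monochromatic components of a $2$-coloring of $P$. So $c^*(P)$ can be computed in time $2^{|P|}3^{|P|}n^{\OO(1)}\le6^{m/L}n^{\OO(1)}$. Put
\[
K'=K\setminus D,\qquad k'=k-\sum_{P\text{ a region}}c^*(P).
\]

We describe a partition of $K'$ by labels. Let $\Sigma^+$ be obtained from $\Sigma$ by deleting the links and joining each $i\in[h]$ to the root of a new complete $L$-ary tree $\Theta_i$ with $L$ levels. The vertices of $\Sigma^+$ are the \emph{labels}, and their number is bounded by a constant. Those in $[h]$ are \emph{hub labels}, and the others are \emph{tree labels}.

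\begin{definition}\label{def:label}
A pair $(\lambda,R)$, where $\lambda\colon K'\to V(\Sigma^+)$ and $R\subseteq K'$, is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The map $\lambda$ is constant on each cluster. Adjacent vertices of $K'$ have equal or adjacent labels.
\item[(A2)] Every vertex of $K'$ adjacent to a set $A_{e,i}$ has label $i$. For each region that does not belong to a link, all its neighbors in $K'$ have the same label, and this is a hub label.
\item[(A3)] For each $i\in[h]$ we have $R\cap\lambda^{-1}(i)=\{r_i\}$.
\item[(A4)] Every connected set of vertices with tree labels has at most $L$ vertices, and contains no two vertices of $R$ with the same label.
\end{enumerate}
Let $Y$ be a set of outer vertices with $N(Y)\subseteq K'$. Let $G_{\lambda,Y}$ be the graph on $K'\cup Y$ formed by the edges of $G[K']$ whose ends have equal labels and all edges of $G$ incident to $Y$. We call $(\lambda,R,Y)$ a \emph{completion} of the plan if $(\lambda,R)$ is admissible, $|K'|-|R|+|Y|\le k'$, and every component of $G_{\lambda,Y}$ meets $R$.
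\end{definition}

\begin{lemma}\label{lem:completion}
The plan of a good partition has a completion. Conversely, if any plan has a completion, then a good partition exists.
\end{lemma}
\begin{proof}
Let $\calP$ be good. Give label $i$ to the vertices of hub $i$. A small piece adjacent to hub $i$ corresponds to a tree with at most $L$ nodes. Embed this tree in $\Theta_i$ with the gate at the root, and label the vertices of the piece accordingly. Let $R$ contain one vertex from each part inside $K'$, taking $r_i$ in hub $i$. Then (A1)--(A3) hold by construction, and (A4) holds because distinct pieces are non-adjacent. Let $Y$ be the union of sets attaining $c(W)$ for the parts $W\subseteq K'$. Every component of $G_{\lambda,Y}$ meets $R$. The restriction of $\calP$ to a region $P$ is one of the partitions in the definition of $c^*(P)$. Hence
\[
|K'|-|R|+|Y|=\sum_{W\in\calP,\,W\subseteq K'}c(W)\le k' .
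\]

Conversely, let $(\lambda,R,Y)$ be a completion of some plan. Call the components of the graphs $H[\lambda^{-1}(a)]$, over all labels $a$, \emph{classes}. By (A1), each class $W$ is a union of clusters. Let $Y_W$ be the set of vertices of $Y$ whose neighbors lie in $W$. Then $W\cup Y_W$ is a union of components of $G_{\lambda,Y}$, each of which meets $R$. By (A3) and (A4), $W$ contains at most one vertex of $R$. So it contains exactly one, and $G[W\cup Y_W]$ is connected. It follows that the classes have total cost at most $|K'|-|R|+|Y|\le k'$. Together with partitions attaining the values $c^*(P)$, they form a partition $\calP$ of $K$ with $\sum_Wc(W)\le k$.

It remains to bound $\mu(H/\calP)$. Every class meets $R$, so by (A3) exactly one class has label $i$, for each $i\in[h]$. Call it node $i$. By (A1), any edge between two such nodes corresponds to an edge of $\Sigma$ that is not a link. The other nodes fall into groups of three kinds, and by (A2) and the definition of regions there are no edges between different groups.
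\begin{itemize}
\item The classes in one component of the subgraph induced by the vertices with tree labels. By (A1), their labels lie in a single tree $\Theta_i$. Since each class meets $R$, their labels are distinct by (A4). So these classes form a tree. Only a class labeled by the root of $\Theta_i$ can have a neighbor outside the group, and that neighbor is node $i$.
\item The parts of a region that does not belong to a link. They form a tree. Its boundary set lies in one part, so by (A2) this tree is joined to the rest by at most one edge.
\item The parts of a region $P_e$, where $e$ has ends $i$ and $j$. They form a tree that is joined to the rest by at most one edge to node $i$ and at most one edge to node $j$.
\end{itemize}
Thus $H/\calP$ is a subgraph of a multigraph obtained from $\Sigma$ by subdividing the links and attaching trees by single edges. Therefore $\mu(H/\calP)\le\mu(\Sigma)\le\ell$.
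\end{proof}

Admissibility is a conjunction of constraints on boundedly many vertices. We handle the connectivity requirement by Cut\&Count~\cite{CNPPRW11}. There may be too many outer vertices to give each a variable, so we count their contribution separately. This is the source of the factor $2^\rho$.

\begin{lemma}\label{lem:count}
There is a Monte Carlo algorithm that decides whether a given plan has a completion in time $2^\rho L^{\OO(m/L)}n^{\OO(1)}$.
\end{lemma}
\begin{proof}
Compute $k'$ as above, and reject if $k'<0$. Encode $(\lambda,R)$ by one Boolean variable for each statement ``$\lambda(v)=a$'' and one for each statement ``$v\in R$''. The number $M$ of these variables is at most a constant times $m$. Give them random weights from $[4M]$, and let $w(\lambda,R)$ be the total weight of the true variables. Independently, give the outer vertices random weights $w'$ from $[4n]$.

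Suppose that a completion exists. Apply Proposition~\ref{prop:iso} first to the pairs $(\lambda,R)$ that extend to a completion, and then to the sets $Y$ that extend the isolated pair. With probability at least $9/16$, there are integers $a\le4M^2$ and $b\le4n^2$ for which exactly one completion has $w(\lambda,R)=a$ and $w'(Y)=b$. So it suffices to compute, for all $a$ and $b$, the parity of the number of such completions, and to accept if one of these numbers is odd.

Fix $a$ and $b$. Consider the triples $(\lambda,R,Y)$ with these weights that satisfy all requirements of a completion, except possibly the one on components. For each of them, consider the maps $\sigma\colon K'\to\{0,1\}$ such that
\begin{enumerate}
\item[(C1)] $\sigma$ is zero on $R$, and $\sigma(u)=\sigma(v)$ for each edge $uv$ of $G[K']$ with $\lambda(u)=\lambda(v)$;
\item[(C2)] $\sigma$ is constant on $N(y)$ for each $y\in Y$.
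\end{enumerate}
Every component of $G_{\lambda,Y}$ meets $K'$. So the number of these maps is $2^t$, where $t$ is the number of components that avoid $R$. It is odd exactly when the triple is a completion. Hence it suffices to count the quadruples $(\lambda,R,Y,\sigma)$.

The \emph{pattern} of $\sigma$ records, for each pair of vertices in the same cluster, whether $\sigma$ agrees on them. There are at most $\prod_{Q\in\calQ}2^{|Q|-1}=2^\rho$ patterns. Since each $N(y)$ lies in one cluster, (C2) depends only on $Y$ and the pattern. The number of quadruples is therefore
\[
\sum_{\tau\text{ a pattern}}\ \ \sum_{i,j\,:\,|K'|-i+j\le k'}\alpha(\tau,i,a)\,\beta(\tau,j,b).
\]
Here $\alpha(\tau,i,a)$ counts the triples $(\lambda,R,\sigma)$ in which $(\lambda,R)$ is admissible of weight $a$, $|R|=i$, and $\sigma$ has pattern $\tau$ and satisfies (C1). The factor $\beta(\tau,j,b)$ counts the sets of size $j$ and weight $b$ among the outer vertices $y$ such that $N(y)\subseteq K'$ and $\tau$ makes $\sigma$ constant on $N(y)$. The usual dynamic program for subset sums computes $\beta$ in time $n^{\OO(1)}$.

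To compute $\alpha$, add a variable for each value $\sigma(v)$. The requirement that each vertex has exactly one label, conditions (A1)--(A3) and (C1), and the pattern are conjunctions of constraints on at most two vertices. For (A4) it is enough to check the connected sets with at most $L+1$ vertices. Each vertex has a constant number of variables, so all these constraints can be written as clauses of constant width, without new variables. Observation~\ref{obs:sum} expresses $|R|=i$ and $w(\lambda,R)=a$ and preserves the count. Thus $\alpha(\tau,i,a)$ is the number of satisfying assignments of a $d$-CNF formula with at most $Cm$ variables, where $d$ and $C$ are constants. By Proposition~\ref{prop:count} with $\delta=1/(CL)$, it can be computed in time $2^{m/L}$ times a polynomial in $m$ of constant degree. Summing over $\tau,i,j,a,b$ gives the stated running time.
\end{proof}

\begin{theorem}\label{thm:main}
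For every $\ell\in\mathbb N$ and $\eps>0$, there is a Monte Carlo algorithm for \TC\ with running time at most $C_{\ell,\eps}\,(2+\eps)^k\,n^{C_0}$. Here $C_{\ell,\eps}$ depends only on $\ell$ and $\eps$, and $C_0$ is an absolute constant.
\end{theorem}
\begin{proof}
Choose a rational $\eta\in(0,1]$ with $2^{1+2\eta}\le2+\eps$. Apply Reduction Rule~\ref{rr} and compute $S$ as in Section~\ref{sec:det}. Then repeat the following trial $\lceil8\cdot2^{\eta k}\rceil$ times. Draw a clustering as in Lemma~\ref{lem:sample}, and abandon the trial if $\rho>k$ or $m>35(\ell+1)k/\eta$. Otherwise, generate plans by Lemma~\ref{lem:plan} and test each by Lemma~\ref{lem:count}. Accept if some test accepts.

If the algorithm accepts, then a solution exists by Lemmas~\ref{lem:completion} and~\ref{lem:good}. Conversely, suppose that a solution exists. By Lemmas~\ref{lem:sample} and~\ref{lem:good}, with probability at least $2^{-\eta k}/2$ a trial is not abandoned and its clustering has a good partition. The plan of this partition is listed with probability at least $1/2$. It has a completion by Lemma~\ref{lem:completion}, which is detected with probability at least $1/2$. So each trial accepts with probability at least $2^{-\eta k}/8$, and the algorithm accepts with probability at least $1-1/e$.

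One trial takes time
\[
2^{k-\rho}L^{\OO(m/L)}\cdot2^{\rho}L^{\OO(m/L)}n^{\OO(1)}=2^{k+\OO(m\log L/L)}n^{\OO(1)} .
\]
The bound $m\le35(\ell+1)k/\eta$ does not involve $L$, and the implied constant in the exponent is absolute. So we can choose $L$, depending only on $\ell$ and $\eta$, such that the exponent is at most $k+\eta k$. The total running time is then $2^{(1+2\eta)k}n^{\OO(1)}$, up to a constant factor.
\end{proof}

\section{Lower Bounds for \TC}

This section shows what further improvements of Theorems~\ref{thm:det} and~\ref{thm:main} would imply, and that a subexponential algorithm for satisfiability is necessary for the latter. To \emph{tie} two vertices means to add $k+\ell+2$ new vertices, each adjacent to exactly these two. The following fact is from~\cite{AST17}.

\begin{observation}\label{obs:tie}
In every solution, two tied vertices lie in the same witness set.
\end{observation}
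\begin{proof}
Spanning trees of the witness sets have at most $k$ edges in total, and each edge meets at most one of the new vertices. So at least $\ell+2$ of these are singletons. If the tied vertices were in different witness sets, the quotient would contain $K_{2,\ell+2}$, which has $\mu=\ell+1$.
\end{proof}

An instance of \textsc{Set Cover} consists of a set $U$, a family $\calF$ of subsets of $U$, and an integer $t$. The question is whether at most $t$ members of $\calF$ cover $U$. The next proof adapts the reduction behind the kernel lower bound of~\cite{HHLLP14}, and uses the powering step of~\cite{CDL16}.

\begin{theorem}\label{thm:sc}
Suppose that, for some $\ell\in\mathbb N$ and $0<\eps<1$, \TC\ can be solved in time $(2-\eps)^kn^{\OO(1)}$. Then, for some $\eps'>0$, \textsc{Set Cover} can be solved in time $(2-\eps')^{|U|}(|U|+|\calF|)^{\OO(1)}$. The same holds for Monte Carlo algorithms.
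\end{theorem}
\begin{proof}
Let $u$ be the size of the given universe. We may assume that $\calF$ covers $U$ and $t\le u$. Fix an integer $s$ with $(2-\eps)^{1+1/s}<2$. Make $t$ divisible by $s$ by adding fewer than $s$ new elements, each with its own singleton set and each increasing $t$ by one. Then replace $\calF$ by the family of unions of at most $s$ of its members, and replace $t$ by $t/s$. The new instance is equivalent and has polynomial size. It satisfies $|U|+t\le(1+1/s)(u+s)$.

Let $k=|U|+t$. Take the incidence graph of $U$ and $\calF$, add a vertex $r$ adjacent to all members of $\calF$, and tie $r$ to each element of $U$. A cover of size at most $t$ forms, with $U\cup\{r\}$, a connected set. Contracting it costs at most $k$ and leaves a star.

Conversely, in any solution $U\cup\{r\}$ lies in one witness set, by Observation~\ref{obs:tie}. This set has at most $t$ other vertices. Since $U\cup\{r\}$ is independent, every element of $U$ is adjacent to one of them. Each of them is a member of $\calF$, or is adjacent to only one element and can be replaced by a member of $\calF$ containing that element. This gives a cover of size at most $t$. The running time follows from the choice of $s$.
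\end{proof}

The other two lower bounds come from a single reduction. In \textsc{Typed Homomorphism} we are given graphs $\Gamma$ and $B$ in which every vertex has a \emph{type}, and adjacent vertices of $\Gamma$ have different types. We ask for a map $\varphi\colon V(\Gamma)\to V(B)$ that preserves types and sends edges to edges. We may assume that each type occurring in $\Gamma$ occurs in $B$, as otherwise the answer is no.

\paragraph{Reduction.} Obtain $B^*$ from $B$ by making the vertices of each type a clique and adding a vertex $b_0$ adjacent to all others. Put
\[
k=2|V(\Gamma)|,\qquad \ell=\mu(B^*)\le|V(B)|^2 .
\]
To construct $G$, start with $B^*$. For each $v\in V(\Gamma)$, add two vertices $v'$ and $v''$, join both to all vertices of $B$ with the type of $v$, join $v'$ to $b_0$, and tie $v'$ to $v''$. For each edge $uv$ of $\Gamma$, add the edge $u'v'$.

\begin{lemma}\label{lem:hom}
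$(\Gamma,B)$ is a yes instance of \textsc{Typed Homomorphism} if and only if $(G,k)$ is a yes instance of \TC.
\end{lemma}
\begin{proof}
Given $\varphi$, contract $v'$ and $v''$ into $\varphi(v)$ for every $v$. This costs $k$, and the result is $B^*$ with some leaves attached.

Conversely, let $\calW$ be a solution and $T=G/\calW$. By Observation~\ref{obs:tie}, each pair $\{v',v''\}$ lies in one witness set. A vertex $v''$ has no neighbor in any pair. So a witness set containing $j\ge1$ pairs has a further vertex, and costs at least $2j$. These costs already add up to $k$. Hence every big witness set consists of some pairs and exactly one further vertex. Let $\varphi(v)$ be the further vertex in the witness set of $v'$ and $v''$. It is adjacent to $v''$.

In particular, the vertices of $B^*$ lie in distinct witness sets, so $T$ contains a copy of $B^*$. As $\mu(T)\le\mu(B^*)$, every cycle of $T$ lies in this copy. If $\varphi(v)$ were not in $B^*$, its witness set would be a node outside the copy, forming a triangle with $b_0$ and a vertex of $B$ with the type of $v$. So $\varphi(v)$ is in $B^*$. Being adjacent to $v''$, it is a vertex of $B$ with the type of $v$.

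Finally, let $uv\in E(\Gamma)$. Then $\varphi(u)$ and $\varphi(v)$ have different types, and their witness sets are adjacent through $u'v'$. This edge of $T$ forms a triangle with $b_0$, so it belongs to the copy of $B^*$. Since the types differ, $\varphi(u)\varphi(v)\in E(B)$.
\end{proof}

\begin{theorem}\label{thm:clique}
If $\ell$ is part of the input, then \TC\ is \textsf{W[1]}-hard parameterized by $k$. Moreover, an algorithm with running time $f(k)(\ell+2)^{o(k)}n^{\OO(1)}$ would decide whether an $n$-vertex graph has a clique of size $\kappa$ in time $g(\kappa)n^{o(\kappa)}$, for some function $g$.
\end{theorem}
\begin{proof}
Given a graph $X$ and an integer $\kappa$, let $\Gamma$ be the complete graph on $[\kappa]$, where vertex $i$ has type $i$. Let $B$ have a vertex $(i,x)$ of type $i$ for all $i\in[\kappa]$ and $x\in V(X)$. Join $(i,x)$ to $(j,y)$ if $i\ne j$ and $xy\in E(X)$. A typed homomorphism exists exactly when $X$ has a clique of size $\kappa$. Lemma~\ref{lem:hom} gives, in polynomial time, an equivalent instance with $k=2\kappa$ and $\ell\le(\kappa|V(X)|)^2$.
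\end{proof}

The last proof uses the grouping technique of Cygan et al.~\cite{CFG17}.

\begin{theorem}\label{thm:eth}
Suppose that there is a constant $c$ such that, for every fixed $\ell$, \TC\ can be solved in time $c^kn^{\OO(1)}$. Then, for every $\eps>0$, $3$-SAT on $\nu$ variables can be solved in time $\OO(2^{\eps\nu})$. The same holds for Monte Carlo algorithms.
\end{theorem}
\begin{proof}
By the Sparsification Lemma~\cite{IPZ01} and standard linear-size reductions (see~\cite{CFG17}), it suffices to decide, for every $\eps>0$, whether a $t$-vertex graph $X$ of maximum degree four is $3$-colorable in time $\OO(2^{\eps t})$.

Fix an integer $r$. After adding isolated vertices, divide $V(X)$ into $\lceil t/r\rceil$ groups of size $r$, and number the vertices in each group by $[r]$. Let $\Gamma$ be the quotient of $X$ by the groups. Its maximum degree is at most $4r$. So we can greedily give each group an \emph{index} from $[16r^2+1]$ such that groups at distance one or two have different indices. The type of a group consists of
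\begin{itemize}
\item its index, and the graph that it induces on $[r]$; and
\item for each index $z$, the set of pairs $(i,j)$ such that its $i$-th vertex is adjacent to the $j$-th vertex of a neighboring group with index $z$. There is at most one such group.
\end{itemize}

The vertices of $B$ are the pairs $(\theta,f)$, where $\theta$ is any possible type and $f$ is a proper $3$-coloring of its graph on $[r]$. Such a vertex has type $\theta$. Join $(\theta,f)$ to $(\theta',f')$ if their indices differ, $f(i)\ne f'(j)$ for all pairs $(i,j)$ that $\theta$ records for the index of $\theta'$, and the same holds with the roles exchanged. Typed homomorphisms from $\Gamma$ to $B$ then correspond to proper $3$-colorings of $X$.

The graph $B$ depends only on $r$. So Lemma~\ref{lem:hom} gives an instance with $k=2\lceil t/r\rceil$ in which $\ell$ depends only on $r$. By assumption, it can be solved in time $c^{2\lceil t/r\rceil}t^{\OO(1)}$. For large enough $r$, this is $\OO(2^{\eps t})$.
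\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AST17} A.~Agrawal, S.~Saurabh, and P.~Tale. On the parameterized complexity of contraction to generalization of trees. In \emph{IPEC}, 2017. arXiv:1708.00622.

\bibitem{AH83} T.~Asano and T.~Hirata. Edge-contraction problems. \emph{J. Comput. Syst. Sci.}, 26:197--208, 1983.

\bibitem{CMZ26} L.~Chen, Y.~Mao, and G.~Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.

\bibitem{Claude26} Claude (Anthropic). Manuscript refuting the Exponential Time Hypothesis, 2026. \url{https://github.com/anthropics/formal-math/blob/main/eth/paper.pdf}.

\bibitem{CDL16} M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi, S.~Saurabh, and M.~Wahlstr\"om. On problems as hard as CNF-SAT. \emph{ACM Trans. Algorithms}, 12(3), 2016.

\bibitem{CFG17} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a. Tight lower bounds on graph embedding problems. \emph{J. ACM}, 64(3), 2017.

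\bibitem{CNPPRW11} M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. In \emph{FOCS}, 2011.

\bibitem{DW71} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1(3):195--207, 1971.

\bibitem{HM26} M.~Hajiaghayi and D.~Mittal. Weighted Steiner tree in subexponential time. arXiv:2612.02338, 2026.

\bibitem{HHLLP14} P.~Heggernes, P.~van 't Hof, B.~L\'ev\^eque, D.~Lokshtanov, and C.~Paul. Contracting graphs to paths and trees. \emph{Algorithmica}, 68(1):109--132, 2014.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{KKT95} D.~R. Karger, P.~N. Klein, and R.~E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM}, 42(2):321--328, 1995.

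\bibitem{KKN26} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{KKT24} R.~Krithika, V.~K. Kutty Malu, and P.~Tale. Revisiting Path Contraction and Cycle Contraction. arXiv:2403.06290, 2024.

\bibitem{KMT25} R.~Krithika, P.~Misra, and P.~Tale. A single exponential-time FPT algorithm for Cactus Contraction. arXiv:2505.14018, 2025.

\bibitem{KPSXZ26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{MVV87} K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1):105--113, 1987.

\bibitem{OpenAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026. \url{https://github.com/openai/math}.

\end{thebibliography}

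\end{document}
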